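\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\mathbf e}
\newcommand{\bb}{\mathfrak b}
\newcommand{\LL}{\mathsf L}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title[Selection of planar shocks]{Selection of planar shocks in the vanishing viscosity limit of the 2D compressible Navier--Stokes equations: a scale-critical criterion and two obstructions}
\author{Claude}
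\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Cheng, Vasseur and Wang showed that weak solutions of the 2D compressible Navier--Stokes equations with viscosity $\nu\rho$ select a weak planar Euler shock as $\nu\to0$, provided the non-planar part of the data has relative entropy at most $\exp(-C\nu^{-j})$. We prove selection for every perturbation of the viscous profile with relative entropy at most $c\nu^2$, the size that is invariant under scaling. The result holds for all $\gamma>1$, allows vacuum, needs no further regularity, and gives the optimal rate of strong convergence. We then show that the two natural extensions meet obstructions. For $1<\gamma\le1.3$, all sufficiently strong viscous shocks are transversally unstable, so the estimate cannot hold for all amplitudes. For every $\gamma>1$, strong shocks are not selected if the initial relative entropy and an external force are only assumed to tend to zero.
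\end{abstract}
\maketitle

\section{Introduction}
We study the barotropic Navier--Stokes system with viscosity proportional to the density,
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho_t+\dv(\rho u)=0,\qquad (t,x,y)\in\R^+\times\R\times\T,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)=2\nu\dv(\rho\mathbb Du)+\rho f .
\end{aligned}\right.
\end{equation}
Here $p(\rho)=b\rho^\gamma$ with $b>0$, $\gamma>1$, and $\mathbb Du$, $\mathbb Au$ are the symmetric and antisymmetric parts of $\nabla u$. The case of main interest is $f=0$. For $\nu=0$ and $f=0$ this is the Euler system. In a suitable Galilean frame, any of its planar entropy shocks is the steady solution $(\hat\rho,\hat u)=(\rho_\pm,u_\pm\e)$ for $\pm x>0$, where $\e=(1,0)$ and
\[
\rho_-u_-=\rho_+u_+>0,\qquad \rho_-u_-^2+p(\rho_-)=\rho_+u_+^2+p(\rho_+),\qquad \rho_-<\rho_+ .
\]
Its viscous profile $(\bar\rho,\bar u)$ is a steady solution of the unforced system \eqref{NS} that depends only on $x/\nu$.

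In two dimensions the entropy inequality does not single out the shock \cite{CDK,MK}, and one hopes that vanishing viscosity does. In one dimension this is so as soon as the initial relative entropy tends to zero. That was proved by Kang and Vasseur \cite{KV} for weak shocks, and by Mei and Yuan \cite{MY} for all shocks. The only 2D result for weak solutions that we know is due to Chen, Cheng, Vasseur and Wang \cite{CCVW}. They treat weak shocks and $\gamma\le2$. They allow large planar perturbations with $H^6$ bounds, but the non-planar part must have relative entropy at most $\exp(-C\nu^{-j})$.

More is known for smooth solutions. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} justified the limit for prepared data under a spectral condition. That condition was proved for weak shocks with artificial viscosity in \cite{FS}, and checked numerically for heat-conducting gases in \cite{HLZ}. With constant viscosities, weak shocks are nonlinearly stable on $\R\times\T^2$ \cite{WW} and on $\R^3$ \cite{HX,LLLY}. An inviscid limit for perturbations that are small in a rescaled $H^2\cap\dot H^{-1}$ norm is given in \cite{Wa}. In all these works the perturbation is pointwise small.

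Our aim is to find out how far selection extends in the energy class itself.

\subsection{Main results}
Put $F=p/(\gamma-1)$ and $F(\rho|r)=F(\rho)-F(r)-F'(r)(\rho-r)$, and define $p(\rho|r)$ likewise. The relative $\frac12$-entropy of \cite{BNV,CCVW} and its dissipation are
\begin{align*}
\E(\rho,u|r,U)&=\int\frac\rho4\Big(|u-U|^2+\Big|u-U+2\nu\nabla\ln\frac\rho r\Big|^2\Big)+F(\rho|r),\\
\D(\rho,u|r,U)&=\nu\int\rho|\nabla(u-U)|^2+|\nabla(\rho/r)^{\gamma/2}|^2 .
\end{align*}
We work with \emph{admissible} solutions (Definition \ref{def}). These are renormalized weak solutions that obey the relative entropy inequality. They include classical solutions, and for $f=0$ they exist globally for all data of finite relative entropy (Proposition \ref{exist}). For a solution on $[0,T]$ let
\[
E_0=\E(\rho_0,u_0|\bar\rho,\bar u)+\|\sqrt\rho f\|_{L^1(0,T;L^2)}^2 ,
\]
and write $g^X=g(x-X(t,y))$.

\begin{theorem}\label{T1}
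Let $\gamma>1$. There is $\epsilon_0>0$ such that, for every shock with $\rho_+/\rho_-\le1+\epsilon_0$, there are $c,C>0$ with the following property. Let $0<\nu\le c$ and $T\le1/\nu$, and let $(\rho,u)$ be any admissible solution on $[0,T]$ with
\[
E_0\le c\nu^2 .
\]
Then there is a shift $X(t,y)$ with $X(0,\cdot)=0$ such that, for a.e.\ $t\le T$,
\begin{gather}
\E(\rho,u|\bar\rho^X,\bar u^X)(t)+\int_0^T\Big(\D(\rho,u|\bar\rho^X,\bar u^X)+\|\nabla_{t,y}X\|^2_{L^2(\T)}\Big)\le CE_0,\label{main}\\
\int_{\R\times\T}\Big(\frac\rho2|u-\hat u|^2+F(\rho|\hat\rho)\Big)(t)\le C\big(\nu+\sqrt{tE_0}\big).\label{rate}
\end{gather}
In particular, every such family converges strongly to the planar shock on bounded time intervals as $\nu\to0$.
\end{theorem}

\begin{remark}
The ratio $E_0/\nu^2$ is invariant under the scaling of \eqref{NS}. The rate $O(\nu)$ in \eqref{rate} is attained by the profile. Compared with \cite{CCVW}, the non-planar threshold rises from $\exp(-C\nu^{-j})$ to $c\nu^2$, the hypotheses on $\gamma$ and on regularity disappear, and the time interval grows as $\nu\to0$. However, the planar part must also be $O(\nu^2)$ here, so the large planar perturbations of \cite{CCVW} are not covered.
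\end{remark}

One would like to have Theorem \ref{T1} for all shocks, and convergence under the sole assumption $E_0\to0$. Both statements are false.

\begin{theorem}\label{T2}
Suppose that
\[
I(\gamma):=2\gamma\int_0^1\frac{1-s^{\gamma-1}}{1-s^\gamma}\,ds<1,
\]
which holds for $1<\gamma\le1.3$. If $\rho_+/\rho_-$ is large enough, the linearization of \eqref{NS} at the profile, with $y\in\R$, has a nonzero solution $e^{\lambda t+iky}W(x)$ with $\lambda,k>0$ and $W$ smooth and exponentially decaying. For such a shock, \eqref{main} cannot hold uniformly in $\nu$, even for classical solutions with $f=0$, and even if $c\nu^2$ is replaced by any positive function of $\nu$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\gamma>1$ and let $\rho_+/\rho_-$ be large enough. There is a Lipschitz function $\rho_*>0$, equal to $\rho_\pm$ near $\pm\infty$, with the following property. For every $T>0$ there are smooth solutions $(\rho^\nu,u^\nu)$ of \eqref{NS} on $[0,T]$, with smooth forces $f^\nu$, such that $\rho^\nu$, $1/\rho^\nu$, $u^\nu$ are uniformly bounded and, as $\nu\to0$,
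\[
\E(\rho^\nu_0,u^\nu_0|\bar\rho,\bar u)\to0,\qquad \|f^\nu\|_{L^2_{t,x,y}}\to0,\qquad \|\rho^\nu-\rho_*(x/t)\|_{L^2_{t,x,y}}\to0 .
\]
Thus $E_0\to0$, but the limiting density is continuous for $t>0$.
\end{theorem}

\begin{remark}
The shocks of Theorem \ref{T2} are uniformly stable as Euler shocks \cite{Ma}. A mechanism for viscous cellular instability was proposed in \cite{Zu}, but we know of no earlier proof of instability for a planar Navier--Stokes shock with a $\gamma$-law.
\end{remark}

\begin{remark}
We do not decide whether $E_0\to0$ implies convergence when $f=0$, or when the shock is weak. Theorem \ref{T2} disproves the estimate \eqref{main}, not convergence, and Theorem \ref{T3} uses a force.
\end{remark}

Section \ref{ideas} describes the methods and Section \ref{weak} introduces the solutions. Sections \ref{lin} and \ref{nonlin} prove Theorem \ref{T1}. Sections \ref{inst} and \ref{nonsel} prove Theorems \ref{T2} and \ref{T3}.

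\section{Ideas of the proof}\label{ideas}
\underline{\textbf{The shock layer}.} Relative entropy is produced only inside the layer. Gronwall's inequality turns this production into an exponential loss. We bound its time integral by linear theory instead. The linear estimate comes from a Hermitian form in the fluxes that decreases across the layer, for all real frequencies at once. It extends the integrated estimates of \cite{MN,Go}, with a weight as in \cite{Go}. For constant viscosities, a linear estimate of the same kind, with a shift depending on $y$, was obtained from the Evans function by Li, Li, Li and Yang \cite{LLLY}, following \cite{GMWZ}. They also use it to control the layer terms.

\medskip
\underline{\textbf{Weak solutions}.} The dissipation controls high frequencies, so linear theory is needed only for a mollified solution. The remaining difficulty is that kinetic energy can concentrate near vacuum with almost no dissipation. We remove this concentration from both the entropy production and the momentum flux by the renormalization of \cite{LV}.

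\medskip
\underline{\textbf{Strong shocks}.} Behind a strong shock, a corrugation of the front drives a Stokes flow that does not move the front to leading order. The next order has the sign of $1-I(\gamma)$, and this gives Theorem \ref{T2}. For Theorem \ref{T3} we let the two gases pass through each other in thin horizontal layers, which obey long wave equations of Benney type \cite{Be}. Elling \cite{El} observed numerically that a thin layer can destroy a planar shock.

\section{Weak solutions in $\R\times\T$}\label{weak}
In Sections \ref{weak}--\ref{inst} we rescale so that $\rho_-=u_-=2\nu=1$. The domain becomes $\Omega=\R\times(\R/L\mathbb Z)$, where $L=u_-/(2\nu)\ge1$ in the original units. The hypotheses of Theorem \ref{T1} become $T\le2L^2$ and $E_0\le c$, and \eqref{main} keeps its form. Constants never depend on $L$ or $T$.

The profile is $\bar u=v\e$ with $v=1/\bar\rho$. Set
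\begin{equation}\label{prof}
\sigma=\bar\rho'/\bar\rho=1-v-p(\bar\rho)+p(1)>0,\qquad P=\gamma p(\bar\rho),\qquad d=v-P .
\end{equation}
Then $v'=-\sigma v$, $P'=\gamma\sigma P$, $\sigma'=d\sigma$, and $d(-\infty)>0>d(+\infty)$.

A \emph{shift} is a trigonometric polynomial $X$ in $y$ whose coefficients are Lipschitz in $t$ and vanish at $t=0$. Given a shift, put
\[
(r,U)=(\bar\rho^X,\bar u^X),\quad H=U+\nabla\ln r,\quad V=\tfrac12(U+H),\quad z=\rho/r,\quad \tilde u=u-U,\quad\zeta=\nabla\ln z,
\]
and let $\E,\D$ be taken relative to $(r,U)$. With $D_U=\partial_t+U\cdot\nabla$, the residuals
\[
g_0=D_U\ln r+\dv U,\quad g_1=D_UU+\nabla F'(r)-\frac{\dv(r\mathbb DU)}r,\quad g_2=D_UH+\nabla F'(r)-\frac{\dv(r\mathbb AU)}r
\]
vanish for constant $X$. The entropy production is
\begin{equation}\label{R}
\begin{aligned}
\mathcal R={}&-\rho\tilde u\cdot(\tilde u\cdot\nabla)V+\frac\rho2\big[\tilde u\cdot(\zeta\cdot\nabla)U-\zeta\cdot(\tilde u\cdot\nabla)H\big]+p(\rho|r)\Big[\frac{\Delta p(r)}{2\gamma p(r)}-\dv U\Big]\\
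&-p'(r)(\rho-r)g_0-\frac\rho2\big[\tilde u\cdot(g_1+g_2)+\zeta\cdot g_2\big]+\rho f\cdot\Big(\tilde u+\frac\zeta2\Big).
\end{aligned}
\end{equation}
As usual, $u=0$ on vacuum, $\sqrt\rho\,\zeta$ means $2\sqrt r\nabla\sqrt z$, and $\sqrt\rho\nabla u$ means a matrix $\mathcal T\in L^2_{\rm loc}$ with
\begin{equation}\label{Tdef}
\sqrt\rho\,\mathcal T=\nabla(\rho u)-2\sqrt\rho u\otimes\nabla\sqrt\rho .
\end{equation}

\begin{definition}\label{def}
Let $(\rho,u)$ be a distributional solution of \eqref{NS} with data $(\rho_0,u_0)$, such that $\rho\in C([0,T];L^1_{\rm loc})$ and, for $X=0$, $\E\in L^\infty(0,T)$ and $\D\in L^1(0,T)$. It is \emph{admissible} if there is a measure $\mu\ge0$, the dissipation defect, with the following two properties.

(i) For every shift and a.e.\ $t$,
\begin{equation}\label{REI}
\E(t)+\int_0^t\!\!\int\Big(\frac\rho2|\nabla\tilde u|^2+\frac{2p(r)}\gamma|\nabla z^{\gamma/2}|^2\Big)+\frac12\mu((0,t)\times\Omega)\le\mathcal N(t):=\E(0)+\int_0^t\!\!\int\mathcal R .
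\end{equation}

(ii) For every $\phi\in C^2$ with $\phi$, $(1+|u|)\phi'$ and $\phi''$ bounded,
\begin{equation}\label{ren}
(\rho\phi(u))_t+\dv\big(\rho\phi(u)\otimes u-\phi'(u)\rho\mathbb Du\big)+\phi'(u)(\nabla p-\rho f)=\Xi_\phi ,
\end{equation}
where $\Xi_\phi$ is a measure with $|\Xi_\phi|\le2|\phi''(u)||\mathcal T|^2+2\|\phi''\|_\infty\mu$.
\end{definition}

Classical solutions are admissible with $\mu=0$; see Appendix \ref{app}. The next result is not used in the proofs of the theorems.

\begin{proposition}\label{exist}
If $f=0$ and $E_0<\infty$, there is a global admissible solution.
\end{proposition}
\begin{proof}
We use two facts from \cite[Theorem 2.1]{LV} and \cite[Section 3]{CCVW}. First, on a torus, the system with small drag and capillarity terms has global solutions from regularized data. Up to errors that vanish with the added terms, they satisfy the $\frac12$-entropy inequality and \eqref{ren} with $|\Xi_\phi|\le|\phi''(u)||\mathcal T|^2$. Second, a sequence of such solutions, with vanishing errors and locally bounded entropy and dissipation, has a subsequence converging to a weak solution. Along it $\rho$, $p(\rho)$, $\rho u$ converge in $L^1_{\rm loc}$, $\mathcal T$ and $\nabla\rho^{\gamma/2}$ converge weakly in $L^2_{\rm loc}$, and the left side of \eqref{ren} converges in distributions.

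Take period $4n$ in $x$. Extend $(r,U)$ periodically from $|x|\le n$, with derivatives $O(1/n)$ on the rest of the period. Cut off the initial perturbation of $(\rho,\rho u)$ as in \cite[Lemma 3.1]{CCVW}, which raises $\E(0)$ by at most $o(1)$. The entropy inequality and the weak formulation give \eqref{REI} with $\mu=0$ and an error $o(1)$. The region $|x|>n$ contributes $O(n^{-1/2})(1+\E)$ to $\int\mathcal R$. Gronwall's inequality with $X=0$ gives uniform bounds, and hence a limit.

Let $\mathcal T$ be the weak limit of $\mathcal T_n$, set to zero on vacuum, and let $\mu$ be a weak limit of $|\mathcal T_n-\mathcal T|^2$. Since $u_n\to u$ a.e.\ on $\{\rho>0\}$, (ii) follows. The left side of \eqref{REI} is lower semicontinuous. On the right, the terms in $\rho\tilde u\otimes\zeta$ converge by \eqref{Tdef}. The defect $\lim\rho_nu_n\otimes u_n-\rho u\otimes u$ has finite mass on bounded time intervals. It is divergence free because the limit solves \eqref{NS}, so it vanishes against $\nabla V$. The other terms converge directly.
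\end{proof}

\section{Linear estimates for weak shocks}\label{lin}
Let $\epsilon=\rho_+-1$ be small. Then $v,P=1+O(\epsilon)$, $d=O(\epsilon)$ and $\sigma=O(\epsilon^2)$. For a perturbation $W=(q,w)$ of $(\ln\rho,u)$, the linearized operator $\LL=(\LL_0,\LL_1)$ is
\begin{align*}
\LL_0W&=\bar\rho q_t+q_x+\dv(\bar\rho w),\\
\LL_1W&=\bar\rho w_t+w_x+\nabla(Pq)-\dv(\bar\rho\mathbb Dw)+[(\sigma q)_x-\sigma(w_1+vq)]\e .
\end{align*}
It annihilates the translation mode $\Psi=(\sigma,-\sigma v\e)$. If $\LL W=(0,S)$, the effective velocity $h=w+\nabla q$ satisfies
\begin{equation}\label{heq}
\bar\rho h_t+h_x+\nabla(Pq)-\dv(\bar\rho\mathbb Aw)-\sigma P(q+\bar\rho w_1)\e=S .
\end{equation}
Define the flux variables $\mathcal Y=(Y,K_1,K_2,\varpi)$ by
\begin{equation}\label{fluxv}
Y=w_1+vq,\qquad \varpi=\tfrac12\bar\rho(\partial_xw_2-\partial_yw_1),\qquad K_1=h_1+Pq,\qquad K_2=h_2-\varpi .
\end{equation}
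They vanish on $\Psi$, and
\begin{equation}\label{qeq}
q_x=K_1-Y+dq .
\end{equation}

\subsection{A monotone flux}
\begin{lemma}\label{flux}
Let $\tau,k\in\R$ with $k\neq0$, and put $\varrho=(\tau^2+k^2v^2)^{1/2}$. Suppose that $\LL W=(0,S)$ with $(\partial_t,\partial_y)=(i\tau,ik)$, and that $S,q,w,w'\in L^2(\R)$. Then, uniformly in $\tau$ and $k$,
\[
\int_\R\varrho^2|q|^2+\sigma|\mathcal Y|^2\le C\int_\R|S|(\varrho|q|+|\mathcal Y|).
\]
\end{lemma}
\begin{proof}
In this proof constants are independent of $\epsilon$. The mass equation, \eqref{heq} and the definition of $\varpi$ read
\begin{align*}
Y'&=-(i\tau+k^2)q-ik(K_2+\varpi)-\sigma Y,\\
vK_1'&=-i\tau K_1+i\tau Pq-ikv\varpi+\sigma PY+vS_1,\\
vK_2'&=-i\tau K_2-ikvPq-i\tau\varpi+vS_2,\\
(K_2+\varpi)'&=2v\varpi+ik(K_1-Pq).
\end{align*}
Let $\mathsf c=\tau/\varrho$ and $\mathsf s=kv/\varrho$; their derivatives are $O(\sigma)$. Put
\[
A=\mathsf cK_1-\mathsf sK_2,\qquad B=\mathsf sK_1+\mathsf cK_2,\qquad \Sigma=2\mathsf cA-K_1+Y .
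\]
Then $|(A,B,\Sigma)|\simeq|(Y,K_1,K_2)|$. With $\mathsf r=\sigma|(A,B,\Sigma)|+|S|$, the system splits into an acoustic part
\begin{align*}
q'&=2\mathsf cA-\Sigma+dq,\\
vA'&=-i\tau A+i\varrho Pq+O(\mathsf r),\\
v\Sigma'&=i\varrho(1-2\mathsf c^2)A-(i\tau d+vk^2)q+O(\mathsf r),
\end{align*}
and a vortical part
\[
vB'=-i\tau B-i\varrho\varpi+O(\mathsf r),\qquad v\varpi'=(2v^2+i\tau)\varpi+i\varrho B+O(|S|).
\]
Consider
\[
\mathcal F=\frac{|\Sigma|^2}2+\frac d{2P}|A|^2+\frac1v\re\big(i(\varrho A-\tau\Sigma)\bar q\big)-\frac{k^2}2|q|^2+\frac{|B|^2-|\varpi|^2}2 .
\]
If the $O(\cdot)$ terms are dropped, substitution gives
\begin{align*}
v\re\Big(\Sigma'\bar\Sigma+\frac dPA'\bar A\Big)+\re\big(i(\varrho A-\tau\Sigma)\bar q'\big)&=-vk^2\re(\Sigma\bar q),\\
\re\big(i(\varrho A'-\tau\Sigma')\bar q\big)&=2\mathsf cvk^2\re(A\bar q)-v^{-1}(\varrho^2P+\tau^2d)|q|^2,\\
-vk^2\re(q'\bar q)&=-vk^2\big(2\mathsf c\re(A\bar q)-\re(\Sigma\bar q)+d|q|^2\big),\\
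v\re(B'\bar B-\varpi'\bar\varpi)&=-2v^2|\varpi|^2 .
\end{align*}
The right sides add up to $-\varrho^2|q|^2-2v^2|\varpi|^2$. Since $(d/P)'=-(\gamma+1)\sigma v/P$, we obtain
\[
-\mathcal F'\ge\frac{\varrho^2}v|q|^2+2v|\varpi|^2+\frac{(\gamma+1)v}{2P}\sigma|A|^2-C\mathsf r\big(|\Sigma|+|B|+\epsilon|A|+\varrho|q|\big)-C|S||\varpi| .
\]
Also, for $\alpha\ge1$,
\[
\alpha\sigma\mathcal F\ge\frac{\alpha\sigma}2(|\Sigma|^2+|B|^2)-C\alpha\epsilon\big(\sigma|A|^2+\sigma|\Sigma|^2+\varrho^2|q|^2+|\varpi|^2\big),
\]
because $\sqrt\sigma\le C\epsilon$. All the unknowns are in $H^1(\R)$, so
\[
\int\bar\rho^{-\alpha}(\alpha\sigma\mathcal F-\mathcal F')=-\int(\bar\rho^{-\alpha}\mathcal F)'=0 .
\]
Choose $\alpha$ large and then $\epsilon$ small. Young's inequality absorbs every error that does not contain $S$.
\end{proof}

\subsection{The evolution problem}
Suppose that $\LL W+(0,\Gamma\sigma w)=(S_0,S)$, and multiply by $(vq,w/P)$. We have $\int vqq_x=\frac12\int\sigma vq^2$, and the two acoustic terms add up to $(\gamma+1)\int\sigma qw_1$. Apart from the time derivative and $\int\bar\rho P^{-1}|\mathbb Dw|^2$, all other terms on the left are bounded by $C\int\sigma|W|(|w|+|\nabla w|)$. By Korn's inequality, for a large fixed $\Gamma$ and small $\epsilon$,
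\begin{equation}\label{damped}
\frac12\frac d{dt}\int\Big(q^2+\frac{\bar\rho}P|w|^2\Big)+c\int\big(|\nabla w|^2+\sigma|W|^2\big)\le\int vqS_0+\frac{w\cdot S}P .
\end{equation}
From now on the shock is fixed and constants may depend on it. We write $\|\cdot\|_T$ for the $L^2$ norm in $t\in(0,T)$ and in all space variables present.

\begin{lemma}\label{causal}
If $\LL W=(0,S)$ and $W(0)=0$, then $\|\nabla_{t,y}q\|_T+\|\sqrt\sigma\mathcal Y\|_T\le C\|\sigma^{-1/2}S\|_T$.
\end{lemma}
\begin{proof}
Fix a frequency $k\in\R\setminus\{0\}$ in $y$. Let $m(k)\le\infty$ be the norm of the solution map $S\mapsto(q,w,w_x)$ on $L^2(\R^+\times\R)$. We claim that $m(k)<\infty$.

Multiply $\LL_1W=S$ by $\bar w$ and \eqref{heq} by $\bar h$. This gives
\[
\frac d{dt}\int\bar\rho(|w|^2+|h|^2)+c\|\nabla W\|_2^2\le C(\|W\|_2^2+\|S\|_2^2),
\]
which proves the claim for large $|k|$.

Whenever $m(k)<\infty$, we may take the Fourier transform in $t$. The mass equation bounds $q'$, so Lemma \ref{flux} and the time-harmonic form of \eqref{damped} give
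\[
\|\varrho q\|_2^2+\|\sqrt\sigma w\|_2^2\le C_k\|S\|_2(\|\varrho q\|_2+\|w\|_{H^1}),\qquad
\|w\|_{H^1}^2\le C_k(\|\sqrt\sigma w\|_2^2+\|S\|_2^2).
\]
Hence $m(k)\le C_k$, where $C_k$ is locally bounded on $k\ne0$.

In the unknowns $(q,w_1,ikw_2)$, the frequency enters only the momentum equation, as $k^2$ times terms in $q,w,w_x$. By a Neumann series, $m(k)<\infty$ therefore implies $m(k')<\infty$ on an interval around $k$ of locally uniform length. This proves the claim.

Now extend $S$ by zero for $t>T$. Lemma \ref{flux} and Plancherel's theorem give the stated bound for each $k\ne0$, with a uniform constant. It extends to $k=0$ by continuous dependence on $k$ over $[0,T]$. Finally, sum over $k$.
\end{proof}

Fix $\varphi\in C_c^\infty(\R)$ with $\int\varphi\sigma=1$, and let $\mathcal P$ be the projection onto the $y$-frequencies $|k|\le1$. Below, $L^1$ in time is allowed to include finite measures.

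\begin{proposition}\label{linprop}
Let $W\in L^\infty(0,T;H^1)$ and $X=\mathcal PX$ satisfy
\[
\LL(W-X\Psi)=S^a+S^b+(0,\dv N),\qquad X_t=-\mathcal P\int\varphi q\,dx+e,\qquad X(0)=0 .
\]
Then
\[
\|\sqrt\sigma W\|_T+\|\nabla_{t,y}X\|_T\le C\big(\|W(0)\|_2+\|S^a\|_{L^1L^2}+\|\sigma^{-1/2}S^b\|_T+\|N\|_T+\|e\|_T\big).
\]
\end{proposition}
\begin{proof}
Call the right side $\mathcal K$. In the spirit of \cite{Ra}, we first subtract the solution of a dissipative problem. Let $W^d=(q^d,w^d)$ solve $\LL W^d+(0,\Gamma\sigma w^d)=S^a+S^b+(0,\dv N)$ with data $W(0)$. By \eqref{damped}, $\|\sqrt\sigma W^d\|_T\le C\mathcal K$.

The remainder $Z=W-X\Psi-W^d$ solves $\LL Z=(0,\Gamma\sigma w^d)$ with zero data, so Lemma \ref{causal} applies to it. Let $q^Z$ be its first component and $\xi=\int\varphi q^Zdx$. Then $\|\nabla_{t,y}\xi\|_T\le C\mathcal K$. By \eqref{qeq}, $(q^Z/\sigma)_x=(K_1-Y)/\sigma$. The weight $\sigma^3$ has exponential tails and so satisfies a Poincar\'e inequality, which bounds $\|\sqrt\sigma(q^Z-\xi\sigma)\|_T$ by $C\mathcal K$. By \eqref{fluxv}, the velocity components of $Z-\xi\Psi$ are $Y-v(q^Z-\xi\sigma)$ and $K_2+\varpi-q^Z_y$. Hence $\|\sqrt\sigma(Z-\xi\Psi)\|_T\le C\mathcal K$.

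Finally, $\theta=X+\mathcal P\xi$ solves
\[
\theta_t+\theta=\mathcal P\xi_t-\mathcal P\int\varphi q^d\,dx+e,\qquad\theta(0)=0 .
\]
So $\theta$, $\theta_t$ and $\theta_y$ are bounded by $C\mathcal K$, and then so are $\nabla_{t,y}X$ and $X+\xi=\theta+(1-\mathcal P)\xi$. We conclude from $W=W^d+(Z-\xi\Psi)+(X+\xi)\Psi$.
\end{proof}

\section{The vanishing viscosity limit}\label{nonlin}
\subsection{The shift and the bad set}
Let $(\rho,u)$ be admissible on $[0,T]$, with $T\le2L^2$. Define the shift by
\begin{equation}\label{shift}
X_t=-\mathcal P\int\varphi(x-X)(z-1)\,dx,\qquad X(0)=0 .
\end{equation}
This is an ODE in the range of $\mathcal P$. Its right side is bounded, continuous in $t$ and locally Lipschitz in $X$. We write $\nabla X=(X_t,X_y)$, and $\sigma$ is now evaluated at $x-X$.

Let $\phi_1$ be a smooth map with $\phi_1(u)=u$ for $|u|\le1$, $|\phi_1(u)|\ge1$ for $|u|\ge1$, and $\phi_1(u)=2u/|u|$ for $|u|\ge3$. For a constant $M\ge2$ to be chosen, put $\phi(u)=M\phi_1(u/M)$ and $\psi(u)=u-\phi(u)$. Let $\chi\in C_c^\infty(\frac14,4)$ equal $1$ on $[\frac12,2]$. Define
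\[
W=(q,w)=\big(z-1,\;z(\phi(u)-U)\big),\qquad G=\chi(z)W,\qquad \mathcal B=\{z\notin[\tfrac12,2]\}\cup\{|u|\ge M\},
\]
and
\[
\mathcal G=\int\sigma|G|^2+\|\nabla X\|_{L^2_y}^2,\qquad \D_*=\D+\mathcal G+L^{-2}\E,\qquad \Q(T)=\max_{[0,T]}\mathcal N+\int_0^T\mathcal G .
\]
The function $\Q$ is continuous and $\Q(0)\le E_0$. Until Section \ref{end} we assume $\Q=\Q(T)\le1$. By \eqref{REI} and $T\le2L^2$,
\begin{equation}\label{boot}
\|\E\|_{L^\infty(0,T)}+\int_0^T\D_*+\mu((0,T)\times\Omega)\le C\Q .
\end{equation}
By Bernstein's inequality, every $y$-derivative of $\nabla X$ is bounded in $L^2_y\cap L^\infty_y$ by $C\|\nabla X\|_{L^2_y}$. This norm is at most $C\Q^{1/2}$, with $C$ independent of $M$. For $X_t$ this follows from \eqref{shift}, and for $X_y$ from $\|X_y(t)\|_2^2\le2\|X_y\|_T\|X_{ty}\|_T$.

\begin{lemma}\label{bad}
We have $\|G\|_2^2\le C\E$, $\|\nabla G\|_2^2\le C\D_*$ and $\|G\|_4^4\le C\E\D_*$. The function
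\[
\bb=1_{\mathcal B}\Big(1+z^\gamma+\rho|u|+(1+z^{\gamma/2})\big(|\mathcal T|+|\nabla z^{\gamma/2}|+|\nabla G|\big)\Big)
\]
satisfies $\|\bb\|_{L^1_tL^1}\le C\Q^{3/2}$ and $\|\bb\|_{L^2_tL^1}\le C\Q$. Moreover $|W-G|\le C\bb$.
\end{lemma}
\begin{proof}
The first and last statements are immediate. Next, $G$ is a $C^1$ Lipschitz function of $(\rho,\rho u)\in W^{1,1}_{\rm loc}$ and of $(r,U)$, so the chain rule applies. On the support of $\chi(z)$,
\[
\nabla(\phi(u)-U)=\phi'(u)\nabla\tilde u+(\phi'(u)-\mathrm{Id})\nabla U .
\]
The last term vanishes unless $|\phi(u)-U|\ge1$, so it is at most $C\sigma|\phi(u)-U|$. This bounds $\nabla G$.

On $\Omega$, the Gagliardo--Nirenberg inequalities take the form
\[
\|g\|_{2+2j}^{2+2j}\le C\|g\|_2^2\big(\|\nabla g\|_2^2+L^{-2}\|g\|_2^2\big)^j,\qquad j=1,2,
\]
by scaling from $L=1$. The case $j=1$ bounds $\|G\|_4$. For $g=|z^{\gamma/2}-1|+|G|$ we have $1+z^\gamma\le C\min(g^2,g^6)$ on $\mathcal B$. Hence
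\[
\int_{\mathcal B}(1+z^\gamma)\le C\E\min(1,\D_*)^2 .
\]
By Cauchy--Schwarz, $\int\bb\le C\E^{1/2}\min(\D_*,\D_*^{1/2})$. Now use \eqref{boot}.
\end{proof}

\subsection{The relative entropy estimate}
\begin{lemma}\label{entl}
For a suitable $M$, $\max_{[0,T]}\mathcal N\le C\big(E_0+\int_0^T\mathcal G+\Q^{3/2}\big)$.
\end{lemma}
\begin{proof}
Write $\mathcal N_*=\max_{[0,T]}\mathcal N$. We bound the terms of \eqref{R} in turn.

\emph{The first term.} We have $|\nabla_{t,x,y}V|\le C\sigma$ and
\[
\rho\tilde u\otimes\tilde u=\rho\psi(u)\otimes u+O(|G|^2+\bb).
\]
Subtract \eqref{ren} from the momentum equation. Every term of the difference is integrable, so we may test it with the bounded function $V$. For a.e.\ $s<t$,
\[
\int_s^t\!\!\int\rho\psi(u)\cdot(u\cdot\nabla)V=\Big[\int\rho\psi(u)\cdot V\Big]_s^t+\int_s^t\!\!\int V\cdot d\Xi_\phi+\int_s^t\!\!\int O\big(\bb+1_{\mathcal B}\rho|f|\big).
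\]
Let $C_0$ denote constants independent of $M$. Then $|V|\le C_0$, $|\psi(u)|\le C_0|\tilde u|^2/M$ and $|\phi''(u)|\le C_01_{\{|u|\ge M\}}/M$. By \eqref{REI} and the bound on $\Xi_\phi$, the right side is bounded in absolute value by
\[
\frac{C_0}M\mathcal N_*+C\Q^{3/2}+C\sqrt{E_0\mathcal N_*}.
\]
Let $s\to0$, and fix $M$ so that $C_0/M\le\frac12$.

\emph{The second term.} It is a contraction of $\rho\tilde u\otimes\zeta$ with a tensor that is $O(\sigma)$ together with its gradient. Split $\tilde u=\tilde u^g+\tilde u^b$, where $\tilde u^g=\chi(z)(\phi(u)-U)$. By \eqref{Tdef},
\[
\rho\tilde u\otimes\zeta=r\tilde u^g\otimes\nabla z+r\nabla(z\tilde u^b)-\rho\nabla\tilde u^b .
\]
The first piece contributes at most $C\int_0^T\sqrt{\mathcal G\D}$. Both $z\tilde u^b$ and $\rho\nabla\tilde u^b$ vanish a.e.\ outside $\mathcal B$ and are $O(\bb)$. After an integration by parts, the other two pieces contribute at most $C\Q^{3/2}$.

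\emph{The remaining terms.} The third term is $O(\sigma|G|^2+\bb)$. The functions $g_i$ and $\nabla g_2$ are bounded by $C\sigma$ times a finite sum of terms $|\partial_y^j\nabla X|$. Since $\int\rho\zeta\cdot g_2=-\int(z-1)\dv(rg_2)$, the residual terms contribute at most $C(\int_0^T\mathcal G+\Q^{3/2})$. The force contributes at most $C\sqrt{E_0\mathcal N_*}$.

Since $\int_0^T\D\le C\mathcal N_*$, Young's inequality finishes the proof.
\end{proof}

\subsection{The estimate in the layer}
\begin{lemma}\label{layer}
For $0<\delta<1$, $\int_0^T\mathcal G\le C\delta^2\Q+C_\delta(E_0+\Q^2)$, where $C$ is independent of $\delta$.
\end{lemma}
\begin{proof}
\underline{Step 1}. \emph{The equation for $W$.} Use $x-X$ as the new variable $x$. This preserves Lebesgue norms and changes gradients by a bounded factor. The vector $\mathbf U=(\rho,\rho\phi(u))$ satisfies exactly
\[
\mathbf U-(\bar\rho,\e)=\mathsf MW:=(\bar\rho q,\;\bar\rho w+q\e).
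\]
Let $\mathbf F^1,\mathbf F^2$ be the columns of the flux $\big(\rho u,\ \rho\phi(u)\otimes u+p\,\mathrm{Id}-\phi'(u)\rho\mathbb Du\big)$. The mass equation and \eqref{ren} become
\[
\mathbf U_t+\partial_x(\mathbf F^1-X_t\mathbf U-X_y\mathbf F^2)+\partial_y\mathbf F^2=\big(0,\ \Xi_\phi+\psi'(u)\nabla p+\phi'(u)\rho f\big).
\]
The part of the left side that is linear in $(W,X)$ is $\LL^c(W-X\Psi)$, where $\LL^c=(\LL_0,\LL_1+v\e\LL_0)$ is the conservative form of $\LL$. We claim that
\begin{equation}\label{Weq}
\LL^c(W-X\Psi)=\mathfrak S+(0,\dv N),\qquad \|\mathfrak S\|_{L^1H^{-3}}+\|N\|_{L^2H^{-3}}\le C(\Q+\sqrt{E_0}).
\end{equation}
The mass component of $\mathfrak S$ is
\[
X_t\partial_x(\bar\rho q)+X_y\partial_x(\rho u_2)-\dv(\rho\psi(u)).
\]
Here $\rho\psi(u)=O(\bb)$, while $\bar\rho q$ and $\rho u_2$ differ from components of $\bar\rho G$ by $O(\bb)$. What remains is a product of $\nabla X\in L^2_tL^\infty$ and $\partial_x(\bar\rho G)\in L^2_tL^2$. The momentum component of $\mathfrak S$ is the source displayed above, in which $\Xi_\phi$ has mass at most $C\Q$ and $\psi'(u)\nabla p=O(\bb)$. Finally, Taylor's formula outside $\mathcal B$, where $W=G$, gives
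\[
N=O\Big(|G|^2+|G||\nabla G|+|\nabla X|\big(|G|+|\nabla G|+\sigma|\nabla X|\big)+\bb\Big)+\nabla O(\bb).
\]
The last term comes from the linearized flux applied to $W-G$. By Lemma \ref{bad}, each expression inside $O(\cdot)$ has norm at most $C\Q$ in $L^2_t(L^1+L^2)$. Since finite measures embed in $H^{-2}$ uniformly in $L\ge1$, \eqref{Weq} follows.

\underline{Step 2}. \emph{Mollification.} Let $\Pi$ be convolution in $x$ with a standard mollifier of width $\delta$, followed by projection onto $|k|\le1/\delta$. Put $W^\delta=\mathsf M^{-1}\Pi\mathsf MW$. Applying $\Pi$ to \eqref{Weq} and rewriting \eqref{shift}, we see that $(W^\delta,X)$ solves a system as in Proposition \ref{linprop}. The terms $\Pi\mathfrak S$, $\Pi N$ and $W^\delta(0+)$ contribute at most $C_\delta(\Q+\sqrt{E_0})$; for the last one we use $\E(t)\le\mathcal N(t)\to\E(0)$.

There are three further errors.
\begin{itemize}
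\item In the variables $\mathsf MW$, the mass equation has constant coefficients. The linearized momentum flux is a first order operator whose coefficients have derivatives $O(\sigma)$. So the commutator with $\Pi$ is $(0,\dv N')$, and splitting $W=G+O(\bb)$ gives $\|N'\|_T\le C\delta\Q^{1/2}+C_\delta\Q$.
\item Since $\LL\Psi=0$, the function $\LL^c(X\Psi)$ is a combination of $X_t,X_y,X_{yy}$ with coefficients that are $O(\sigma)$ together with their derivatives. Hence $\|\sigma^{-1/2}(\Pi-1)\LL^c(X\Psi)\|_T\le C\delta\Q^{1/2}$.
\item Since $\|(1-\Pi)g\|_2\le C\delta\|\nabla g\|_2$, we have
\begin{equation}\label{diff}
\|W^\delta-G\|_T\le C\delta\Q^{1/2}+C_\delta\Q .
\end{equation}
The error $e=\mathcal P\int\varphi(q^\delta-q)\,dx$ in the shift equation obeys the same bound.
\end{itemize}
Proposition \ref{linprop} and \eqref{diff} now give the result.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{end}
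Combine Lemmas \ref{entl} and \ref{layer}, and fix $\delta$ small. For every $t\le T$,
\[
\Q(t)\le1\quad\Longrightarrow\quad\Q(t)\le C\big(E_0+\Q(t)^{3/2}\big).
\]
If $E_0$ is small, continuity gives $\Q(T)\le CE_0$, and \eqref{main} follows from \eqref{boot}.

Return to the original variables. Since $\rho\le C(1+F(\rho|r))$, the integrand in \eqref{rate} is at most
\[
C\big(\rho|u-U|^2+F(\rho|r)+|r-\hat\rho|^2+|U-\hat u|^2\big).
\]
The last two terms integrate to at most $C(\nu+\|X(t)\|_{L^1(\T)})$. By \eqref{main}, $\|X(t)\|_{L^2(\T)}\le C\sqrt{tE_0}$. This proves \eqref{rate}. \qed

\section{Instability of strong shocks: proof of Theorem \ref{T2}}\label{inst}
Expanding $(1-s^\gamma)^{-1}$ in powers of $s^\gamma$ gives
\[
I(\gamma)=2\sum_{n\ge0}\Big(\frac1{n+1/\gamma}-\frac1{n+1}\Big)\le\frac{\pi^2}3(\gamma-1),
\]
which is less than $1$ for $\gamma\le1.3$.

Let $\ve=1/\rho_+$ be small, and put $R=\ve\bar\rho\in(\ve,1)$ and $\bar p=p(\bar\rho)-p(1)$. The jump conditions give $p(\rho_+)=1+O(\ve)$. We take
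\[
k=\ve^{1/4},\qquad\lambda=\ve k\Lambda,\qquad\Lambda\in[0,2].
\]
The symbol $\tilde O$ denotes bounds up to a fixed power of $\ell=|\ln\ve|$.

\subsection{The eigenvalue problem}
Let $J$, $N$ and $\Sigma/(ik)$ be the perturbations of the $x$-fluxes of mass, normal momentum and tangential momentum:
\[
J=q+\bar\rho w_1,\qquad N=(v+P+\sigma)q+2w_1-\bar\rho w_1',\qquad \Sigma=ik\big(w_2-\tfrac12\bar\rho(w_2'+ikw_1)\big).
\]
With $\beta=ik\bar\rho w_2$, the equation $\LL(e^{\lambda t+iky}W)=0$ is equivalent to the real system
\begin{equation}\label{ode}
\begin{gathered}
J'=-k\Lambda Rq-\beta,\qquad N'=-\Sigma-\lambda J,\qquad \Sigma'=k^2Pq-(k^2+\lambda)\beta,\\
\beta'=(\sigma+2v)\beta-2\Sigma+k^2(J-q),\qquad q'=dq+N-(\sigma+2v)J-k\Lambda Rq-\beta .
\end{gathered}
\end{equation}
Normalize $R(0)=\frac12$ and define $x_1$ by $R(x_1)=1-\ve$. By \eqref{prof}, $\sigma\simeq1-v$ for $x\le0$ and $\sigma\simeq1-R$ for $x\ge0$, uniformly in $\ve$. In particular $x_1\le C\ell$.

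\subsection{Solutions on $(-\infty,x_1]$}
Let $\omega=\sqrt{1-v}$. From $v'=-\sigma v$ and $\sigma'\le v\sigma$ we obtain, for $x\le x_1$,
\[
\int_{-\infty}^x\omega+\sigma(x)\Big|\int_0^x\frac\omega\sigma\Big|+\int_x^{x_1}e^{-\int_x^{x'}(\sigma+2v)}\omega(x')\,dx'\le C\ell\,\omega(x).
\]
Impose the conditions
\[
(J,N,\Sigma)(-\infty)=0,\qquad q(0)=\sigma(0),\qquad \beta(x_1)=kb_1,\quad |b_1|\le2 .
\]
For $k=\lambda=0$, \eqref{ode} is triangular in the order $\Sigma,N,\beta,J,q$. So the corresponding inhomogeneous problem has an inverse of size $\tilde O(1)$ in the norm $\sup|\cdot|/\omega$. The remaining coefficients are $O(k)$. A Neumann series gives a solution, affine in $b_1$ and continuous in $\Lambda$, with $q-\sigma$, $J$, $\beta=\tilde O(k)$ in this norm.

Now integrate the equations once more. Use $P\sigma=\bar p'$, $R\sigma=R'$ and
\[
(R-\ve)'-(\sigma+2v)(R-\ve)=\ve(\sigma-2(1-v))=O(\ve\omega).
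\]
With $\int$ standing for $\int_{-\infty}^x$, we get
\begin{equation}\label{inner}
\begin{gathered}
\Sigma=k^2\bar p+\tilde O(k^3),\qquad N=-k^2\int\bar p+\tilde O(k^3),\qquad \beta=kb_1(R-\ve)+\tilde O(k^2),\\
J=-k\Lambda(R-\ve)-kb_1\int(R-\ve)+\tilde O(k^2).
\end{gathered}
\end{equation}
After the substitution $dx=dR/(\sigma R)$, bounded convergence gives
\begin{equation}\label{Ilim}
\int_{-\infty}^{x_1}(R-\ve-\bar p)\,dx\longrightarrow\int_0^1\frac{R-R^\gamma}{R(1-R^\gamma)}\,dR=\frac{I(\gamma)}{2\gamma}\qquad(\ve\to0).
\end{equation}

\subsection{Solutions on $[x_1,\infty)$}
Here $v$, $\sigma$, $1-R$ and $P-\gamma$ are $O(k^4)$. Write $(N,\Sigma,\beta,q)=(k\mathsf n,k^2\mathsf t,k\mathsf b,k\mathsf q)$. Up to coefficients $O(k^3)$, \eqref{ode} becomes
\begin{gather*}
J'=-k\mathsf b-k^2\Lambda\mathsf q,\qquad \mathsf n'=-k\mathsf t,\qquad \mathsf t'=k(\gamma\mathsf q-\mathsf b),\\
\mathsf b'=k(J-2\mathsf t)-k^2\mathsf q,\qquad \mathsf q'=-(\gamma+k\Lambda)\mathsf q+\mathsf n-\mathsf b .
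\end{gather*}
Put $\kappa=k(1+\Lambda)/(2\gamma)$ and
\[
\mathsf p=\mathsf n-\mathsf b,\qquad \mathsf e=\mathsf q-\mathsf p/\gamma,\qquad m_1=\mathsf n-J+\kappa\mathsf p,\qquad m_2=\mathsf b-\mathsf t-k\mathsf q+\kappa\mathsf p .
\]
In the coordinates $m=(m_1,m_2)$ and $\mathsf z=(\mathsf p,J,\mathsf e)$, with $\mathsf a=|m|+|\mathsf z|$, the exact system reads
\begin{gather*}
m'=k\begin{pmatrix}0&1\\-1&2\end{pmatrix}m+k\kappa(2\gamma\mathsf e+m_1-m_2)\begin{pmatrix}1\\1\end{pmatrix}+O(k^3\mathsf a),\\
\mathsf p'=k(m_1-m_2-\mathsf p)+O(k^2\mathsf a),\qquad J'=k(\mathsf p-J-m_1)+O(k^2\mathsf a),\qquad \mathsf e'=-\gamma\mathsf e+O(k\mathsf a).
\end{gather*}
The $2\times2$ matrix has the double eigenvalue $1$. Integrate $m$ from $+\infty$ and $\mathsf z$ from $x_1$. In the norm $\|\cdot\|=\sup e^{k(x-x_1)/2}|\cdot|$, the resulting integral equations give
\[
\|m\|\le Ck\|\mathsf a\|,\qquad\|\mathsf z\|\le C(|\mathsf z(x_1)|+\|m\|+k\|\mathsf a\|).
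\]
By iteration, each value $\mathsf z(x_1)$ thus determines a decaying solution, continuous in $\Lambda$, with $\|\mathsf a\|+k^{-1}\|m\|\le C|\mathsf z(x_1)|$. It satisfies
\[
|\mathsf e|\le C\big(e^{-\gamma(x-x_1)}+ke^{-k(x-x_1)/2}\big)|\mathsf z(x_1)| .
\]
Inserting this in the equation for $m$, we find
\begin{equation}\label{match}
m(x_1)=\mathcal M\,\mathsf z(x_1),\qquad|\mathcal M|\le Ck^2 .
\end{equation}

\subsection{Conclusion}
Evaluate \eqref{inner} at $x_1$. Then $\mathsf z=\tilde O(1)$, $\mathsf p=-b_1+\tilde O(k)$, and
\[
m_2=b_1-1+\tilde O(k),\qquad \frac{m_1}k=\Lambda+\int_{-\infty}^{x_1}\big(b_1(R-\ve)-\bar p\big)-b_1\frac{1+\Lambda}{2\gamma}+\tilde O(k).
\]
The second component of \eqref{match} is affine in $b_1$. It determines $b_1=1+\tilde O(k)$ as a continuous function of $\Lambda$. By \eqref{Ilim}, the first component then becomes
\[
(2\gamma-1)\Lambda=1-I(\gamma)+o(1),
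\]
uniformly in $\Lambda\in[0,2]$. The intermediate value theorem gives a root $\Lambda>0$ for small $\ve$. This is the required eigenvalue.

Now take $L\in(2\pi/k)\mathbb N$ and $T=L^2$, and perturb the profile by $\theta\re(e^{iky}W)$. By the classical local theory in $H^s$, for small $\theta$ the solution is smooth on $[0,T]$ and differs from the linearized one by $O_L(\theta^2)$. We have $E_0\le C\theta^2L$, which lies below any given threshold if $\theta$ is small. Estimate \eqref{main} would imply $\|\rho(T)-\bar\rho\|_2^2\le C(1+T)E_0$. Letting $\theta\to0$ we would get $e^{2\lambda L^2}\le C(1+L^2)$, which is false for large $L$. \qed

\section{Failure of selection: proof of Theorem \ref{T3}}\label{nonsel}
We return to $\R\times\T$ and scale so that $b=\rho_+=1$. The jump conditions give $\Delta:=u_--u_+=\big((1-\rho_-^\gamma)(\rho_-^{-1}-1)\big)^{1/2}$, which is large.

\subsection{Two interpenetrating streams}
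Consider the one-dimensional system
\begin{equation}\label{two}
\partial_tn_i+\partial_x(n_iv_i)=0,\qquad\partial_tv_i+v_i\partial_xv_i+\partial_xF'(\rho)=0,\qquad\rho=n_1+n_2,\quad i=1,2 .
\end{equation}
\begin{lemma}\label{fans}
For large $\Delta$, \eqref{two} has an a.e.\ solution that is a Lipschitz function of $\xi=x/t$ and is constant near $\pm\infty$. It satisfies $n_i\ge0$, $\rho>0$ and $|dn_i/d\xi|\le C\sqrt{n_i}$. Near $-\infty$, $(n_1,v_1,n_2)=(\rho_-,u_-,0)$. Near $+\infty$, $(n_2,v_2,n_1)=(\rho_+,u_+,0)$.
\end{lemma}
\begin{proof}
Take a middle state $(\ln n_1,v_1,\ln n_2,v_2)$ in the cube of radius $1$ centred at $(\ln\rho_-,u_-,0,u_+)$. We attach to its left a simple wave of speed $\xi=v_2+a$, $a\ge0$, along which $n=n_2$ decreases to $0$. The equations of this wave are
\begin{gather*}
\frac{dv_2}{dn}=\frac an,\qquad\frac{dv_1}{dn}=-\frac{a^2}{n(v_1-\xi)},\qquad\frac{d\ln n_1}{dn}=\frac{a^2}{n(v_1-\xi)^2},\\
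a^2\Big(1-\frac{n_1F''(\rho)}{(v_1-\xi)^2}\Big)=nF''(\rho).
\end{gather*}
They imply $dF'(\rho)/dn=a^2/n$. As long as $v_1-v_2\ge\Delta/2$, the last equation has a solution with $a^2=nF''(\rho)(1+O(\Delta^{-2}))$, and the ODE is smooth in the variable $\sqrt n$ up to $n=0$. Uniformly in $\rho_-$, we have $\int a^2dn/n\le C$ and, since $\gamma>1$, $\int a\,dn/n\le C$. So $v_2$ changes by $O(1)$, while $v_1$ and $\ln n_1$ change by $O(1/\Delta)$, and the wave reaches $n=0$. Differentiating the equation for $a$ gives
\[
\frac{d\xi}{dn}=\frac an\Big(\frac32+\frac{\gamma-2}2\,\frac n\rho+O(\Delta^{-2})\Big).
\]
Thus $d\xi/d\sqrt n>0$ up to $n=0$, and the wave is a Lipschitz fan with $|dn/d\xi|\le C\sqrt n$. Its speeds are $u_++O(1)$.

Symmetrically, we attach on the right a fan along which $n_1$ decreases to $0$. Its speeds are $u_-+O(1)$, so the two fans are correctly ordered. Consider the continuous map from the middle state to the values of $(\ln n_1,v_1)$ on the far left and of $(\ln n_2,v_2)$ on the far right. It differs from the identity by $O(1/\Delta)$. By Brouwer's theorem it attains the centre of the cube.
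\end{proof}
Let $\rho_*$ be the density of this solution. Replace $t$ by $t+t_0$, with $t_0>0$, so that the solution is Lipschitz near $[0,T]\times\R$. The fraction $\alpha=n_1/\rho$ satisfies $|\nabla_{t,x}\alpha|\le C\sqrt{\alpha(1-\alpha)}$. Constants may now depend on $t_0$.

\subsection{Thin layers}
Let $\eta$ be a standard even mollifier on $\T$ supported in $[-\theta,\theta]$. For $s\in\T$ define
\[
\chi=\int_{-\alpha/2}^{\alpha/2}\eta(s-s')\,ds',\qquad \mathsf u=\chi v_1+(1-\chi)v_2,\qquad \mathsf v=-\frac1\rho\int_0^s\big(\rho_t+(\rho\mathsf u)_x\big)ds' .
\]
The mean of $\rho\mathsf u$ over $s$ is $n_1v_1+n_2v_2$. Hence $\mathsf v$ is periodic and odd in $s$, and
\begin{equation}\label{cont}
\rho_t+(\rho\mathsf u)_x+(\rho\mathsf v)_s=0 .
\end{equation}
Let $D=\partial_t+\mathsf u\partial_x+\mathsf v\partial_s$. We claim that $\mathsf f=D\mathsf u+\partial_xF'(\rho)$ tends to $0$ in $L^2$ as $\theta\to0$. By \eqref{two}, $\mathsf f=0$ a.e.\ unless $0<\alpha<1$ and $s$ is within $\theta$ of $\pm\alpha/2$. On that set $|\mathsf f|\le C(1+|D\chi|)$.

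Suppose first that $2\theta<\alpha<1-2\theta$. On $0\le s\le\frac12$, $\chi$ is a function of $s-\alpha/2$. The equation for $n_1$ gives $\alpha(\rho_t+(\rho v_1)_x)=-\rho(\alpha_t+v_1\alpha_x)$. So for $|s-\alpha/2|\le\theta$,
\[
\mathsf v=\tfrac12(\alpha_t+v_1\alpha_x)+\tfrac12(v_1-v_2)(\chi-1)\alpha_x+O(\theta)=\tfrac12D\alpha+O(\theta).
\]
Therefore $D\chi=\chi_s(\mathsf v-\frac12D\alpha)=O(1)$. By symmetry in $s$, this case contributes $O(\theta)$ to $\|\mathsf f\|_2^2$.

Suppose next that $0<\alpha\le2\theta$. Then $|\nabla_{t,x}\chi|\le C\theta^{-1/2}$, and $|\mathsf v|\le C\theta^{1/2}$ for $|s|\le2\theta$. Hence $|D\chi|\le C\theta^{-1/2}$ and $\int|\mathsf f|^2ds\le C$. The same holds for $1-2\theta\le\alpha<1$, by integrating from $s=\frac12$, where $\mathsf v=0$. The set of $(t,x)$ in these two cases has measure tending to $0$. This proves the claim.

\subsection{Conclusion}
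Mollify $(\rho,\rho\mathsf u,\rho\mathsf v)$ in $(t,x)$, keeping the notation. This preserves \eqref{cont}. Since $\rho,\mathsf u$ are Lipschitz and $\mathsf v$ is bounded, it changes $\mathsf f$ by an arbitrarily small amount in $L^2$. For $1/\delta\in\mathbb N$ set
\[
\rho^\nu=\rho(t,x),\qquad u^\nu=(\mathsf u,\delta\mathsf v)(t,x,y/\delta).
\]
These fields are smooth, equal the end states for large $|x|$, and satisfy the continuity equation. They solve \eqref{NS} with
\[
f^\nu=(\mathsf f,\delta D\mathsf v)(t,x,y/\delta)-2\nu\rho^{-1}\dv(\rho\mathbb Du^\nu).
\]
Choose successively $t_0$, $\theta$, the width of the last mollification, $\delta$ and $\nu$ small. Then $\|f^\nu\|_{L^2}$ is arbitrarily small. The functions $\rho$, $1/\rho$, $\mathsf u$ are bounded independently of all parameters, and $|\delta\mathsf v|\le1$. The data differ from the shock only for $|x|\le Ct_0$, with $C$ independent of $t_0$, so $\limsup_{\nu\to0}\E(\rho_0^\nu,u_0^\nu|\bar\rho,\bar u)\le Ct_0$. A diagonal choice of the parameters as $\nu\to0$ proves Theorem \ref{T3}. \qed

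\appendix
\section{The relative entropy identity}\label{app}
We check that classical solutions satisfy \eqref{REI} with equality and $\mu=0$. Let $D=\partial_t+u\cdot\nabla$ and $h=u+\nabla\ln\rho$, so that $h-H=\tilde u+\zeta$. The equations give
\[
\rho Du+\nabla p=\dv(\rho\mathbb Du)+\rho f,\qquad\rho Dh+\nabla p=\dv(\rho\mathbb Au)+\rho f .
\]
Multiply them by $\tilde u/2$ and $(\tilde u+\zeta)/2$, and add
\[
\frac d{dt}\int F(\rho|r)=\int u\cdot\nabla p-\rho u\cdot\nabla F'(r)-(\rho-r)\partial_tF'(r).
\]
Write $DU=D_UU+\tilde u\cdot\nabla U$, do the same for $H$, and eliminate $D_UU$ and $D_UH$ in favour of $g_1$ and $g_2$. This produces the terms of \eqref{R} that contain $\nabla V$, $\nabla H$, $g_1$, $g_2$ and $f$.

Since $z\zeta=\nabla z$ and $\dv\dv(r\mathbb AU)=0$, the viscous terms add up to
\[
-\frac12\int\big(\rho\nabla u:\nabla\tilde u+z\tilde u\cdot\dv(r\nabla U)\big)=-\frac12\int\rho|\nabla\tilde u|^2+\frac12\int\rho\tilde u\cdot(\zeta\cdot\nabla)U .
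\]
The pressure terms add up to
\[
\int U\cdot\nabla(p-p(r))-(\rho-r)D_UF'(r)-\tfrac12\zeta\cdot\big(p(r)\nabla z^\gamma+(z^\gamma-z)\nabla p(r)\big).
\]
The remaining terms of \eqref{R} and \eqref{REI} follow by integration by parts from
\[
D_UF'(r)=p'(r)(g_0-\dv U),\qquad\zeta\cdot\nabla z^\gamma=\frac4\gamma|\nabla z^{\gamma/2}|^2,\qquad(z^\gamma-z)\zeta=\nabla\frac{p(\rho|r)}{\gamma p(r)} .
\]

\end{document}
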